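\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ES}{\operatorname{EhrSpec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Ehrhart spectra of polytopes in large subsets of $\bZ^r$}
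\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\ge2$ and $\delta>0$. We find an integer $n\le e^{C_r/\delta}$ such that, whenever $E\subseteq\bZ^r$ has upper Banach density at least $\delta$, the Ehrhart polynomial of every $r$-dimensional polytope with vertices in $n\bZ^r$ is also that of a polytope with vertices in $E$. The bound is optimal up to the constant $C_r$. We also show that $E$ contains a translated $\SL_r(\bZ)$-image of the $n$-fold dilate of every $m$-point set, for some $n$ depending only on $E$ and $m$. Both results extend theorems of Bj\"orklund, Cullman and Fish on simplices.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge2$. A \emph{lattice polytope} in $\bR^r$ is the convex hull $Q$ of a finite subset of $\bZ^r$ that is not contained in a hyperplane. Its \emph{Ehrhart polynomial} is
\[
P_Q(t):=|tQ\cap\bZ^r|,\qquad t\in\bN .
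\]
It is unchanged by $\SL_r(\bZ)$ and by integer translations, and its leading coefficient is the volume of $Q$. We ask which of these polynomials arise when the vertices must lie in a set $E\subseteq\bZ^r$ of positive \emph{upper Banach density}
\[
d^*(E):=\limsup_{N\to\infty}\ \sup_{v\in\bZ^r}N^{-r}\,|E\cap(v+[0,N)^r)| .
\]

\begin{defi}[Ehrhart spectra]
For $m\le\infty$, let $\ES_m(E)$ be the set of Ehrhart polynomials of lattice polytopes with at most $m$ vertices, all of which lie in $E$.
\end{defi}

Bj\"orklund and Fish \cite{BF} studied the volumes of simplices with vertices in $E$. Together with Cullman, they then introduced $\ES_{r+1}(E)$ and proved the following.

\begin{thm}[\cite{BCF}, Theorems 1.3 and 1.4]\label{old}
If $d^*(E)>0$, there is $n\in\bN$ such that $E$ contains a translated $\SL_r(\bZ)$-image of $nF$ for every affinely independent $F\subseteq\bZ^r$. In particular, $\ES_{r+1}(n\bZ^r)\subseteq\ES_{r+1}(E)$.
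\end{thm}

This result concerns only simplices, and it gives no bound on $n$. For volumes alone, Fish and Skinner \cite{FS} bounded the dilation in terms of $d^*(E)$. Cullman and Skinner \cite[Example 1.2 and Theorem C]{CS} showed that no such bound is possible in the first assertion of Theorem \ref{old}, and they obtained one for simplices of bounded volume.

Our first theorem treats all polytopes with a single $n$, which depends only on the density and has the optimal order of growth.

\begin{thm}\label{uniform}
There is $C=C(r)$ such that for every $\delta\in(0,1]$ there is a positive integer $n\le e^{C/\delta}$ with
\[
\ES_\infty(n\bZ^r)\subseteq\ES_\infty(E)\qquad\text{for all }E\subseteq\bZ^r\text{ with }d^*(E)\ge\delta .
\]
Every $n$ with this property is divisible by all primes $p\le1/\delta$, so that $\log n\ge(1-o(1))/\delta$ as $\delta\to0$.
\end{thm}

\begin{rem}
The polytope that we find in $E$ may have more vertices than the given one. For $r=2$ this is unavoidable. Given $n$, let $L>12n$, and consider a triangle with the same Ehrhart polynomial as $\operatorname{conv}(0,nLe_1,ne_2)$. It has area $n^2L/2$ and $nL+2n$ boundary lattice points. Its edge of greatest lattice length therefore has length $n^2L/h$, where the opposite vertex has lattice height $h<3n$. The other two edges have lattice length at most $h$, so $|n^2L/h-nL|\le4n$, which forces $h=n$. But the set $\{x:\lfloor x/(nL)\rfloor\in2\bZ^2\}$, of density $1/4$, contains no two points joined by a segment of lattice length $nL$ (compare \cite[Example 1.2]{CS}). We do not know whether the uniform statement for $\ES_{r+1}$ also fails when $r\ge3$.
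\end{rem}

If $n$ is allowed to depend on $E$ and on the number of vertices, then the polytope itself can be found. Our second theorem removes the independence hypothesis from Theorem \ref{old}. It also allows many subgroups of infinite index in place of $\SL_r(\bZ)$.

\begin{thm}\label{comb}
Let $d^*(E)>0$ and $m\in\bN$. There is $n\in\bN$ with the following property. Let $\Gamma\le\SL_r(\bZ)$ be Zariski dense in $\SL_r$ and contain a unipotent element other than the identity. Then for every $F\subseteq\bZ^r$ with $|F|\le m$ there are $\gamma\in\Gamma$ and $v_0\in\bZ^r$ such that
\[
v_0+n\gamma(F)\subseteq E .
\]
In particular, $\ES_m(n\bZ^r)\subseteq\ES_m(E)$.
\end{thm}

\begin{rem}
The integer $n$ in the first assertion must depend on $m$. Let $E$ be the set of primitive vectors, let $p\nmid n$ be prime, and let $F=\{0,\dots,p-1\}^r$. Then $v_0+n\gamma(F)$ meets $p\bZ^r$, so it is not contained in $E$.
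\end{rem}

By the correspondence principle of Section \ref{setup}, Theorem \ref{comb} follows from the next result.

\begin{thm}\label{dyn}
Let $T$ be an ergodic probability measure preserving action of $\bZ^r$ on $(X,\mu)$, let $\mu(B)>0$, and let $m\in\bN$. There are $n\in\bN$ and $c=c(\mu(B),m)>0$ such that, for every $\Gamma$ as in Theorem \ref{comb} and all $v_1,\dots,v_m\in\bZ^r$, some $\gamma\in\Gamma$ satisfies
\[
\mu\big(T^{-n\gamma v_1}B\cap\dots\cap T^{-n\gamma v_m}B\big)>c .
\]
\end{thm}

\begin{rem}
The two proofs are independent. For Theorem \ref{uniform} we look for points of $E$ on many parallel lines, as in \cite{BF}. The direction is found by a quantitative form of the measure increment of \cite{FS} and of the averaging over directions in \cite{CS}. We then construct a polytope whose Ehrhart polynomial is nearly correct, and we remove the error with a sumset theorem of Lev \cite{Lev}.

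For Theorem \ref{dyn} we average over polynomial families of matrices, as Bulinski and Fish \cite{BuF} did for single recurrence. We reduce to nilsystems by the concatenation method of Tao and Ziegler \cite{TZ}, and we adapt the factorization and counting arguments of Green and Tao \cite{GT}. Host--Kra factors were used earlier by Ziegler \cite{Z} to find configurations in large subsets of $\bR^r$, and by Fr\k{a}czyk and Machado \cite{FM} to classify random subsets of $\bZ^r$ invariant under $\SL_r(\bZ)\ltimes\bZ^r$.
\end{rem}

\section{General setup}\label{setup}

We put $d:=r-1$ and $e(\alpha):=e^{2\pi i\alpha}$. Implied constants depend only on $r$ unless we say otherwise.

Given $E\subseteq\bZ^r$, let $X\subseteq\{0,1\}^{\bZ^r}$ be the closure of its set of translates. Put $T^v\omega:=\omega-v$ and $B:=\{\omega\in X:0\in\omega\}$. Furstenberg's correspondence principle gives an ergodic measure $\mu$ on $X$ with $\mu(B)\ge d^*(E)$. If $F$ is finite and some $\omega\in X$ satisfies $T^v\omega\in B$ for all $v\in F$, then a translate of $F$ lies in $E$.

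Let $\cP$ be the space of real polynomials of degree at most $r$ that vanish at $0$, with the norm $\|\Pi\|:=\max_{t=1,\dots,r}|\Pi(t)|$. Let $\cI\subseteq\cP$ be the lattice of integer-valued ones. Write $\cP=\cP^+\oplus\cP^-$, where $\cP^+$ and $\cP^-$ are spanned by the $t^j$ with $r-j$ even and odd respectively. We refer to \cite{BR} for the theorems of Ehrhart, Ehrhart--Macdonald, Stanley and Pick.

\begin{lem}\label{coeff}
Let $P_Q(t)=\sum a_jt^j$. Then $a_r,a_{r-1}\gg1$ and $a_j=O(a_r)$ for all $j$. If $r-j$ is odd, then $a_j=O(a_{r-1})$.
\end{lem}

\begin{proof}
By Stanley's theorem, $P_Q(t)=\sum_ih_i\binom{t+r-i}{r}$ with $h_i\ge0$ and $\sum h_i=r!\,a_r$. This gives $a_j=O(a_r)$. By reciprocity, $2\sum_{r-j\text{ odd}}a_jt^j$ counts the lattice points of $t\,\partial Q$. Apply the first bound to each facet: for $1\le t\le r+1$, this count is at most a constant times the sum of the relative volumes of the facets, and that sum is $2a_{r-1}$. The lower bounds hold because $r!\,a_r$ and $2(r-1)!\,a_{r-1}$ are positive integers.
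\end{proof}

\begin{defi}[Roofs]
A \emph{roof} on a lattice polytope $\Delta\subseteq\bR^d$ is a nonnegative function $f$ on $\Delta$ that is the minimum of finitely many affine functions with rational coefficients. We put
\[
W(f)(t):=\sum_{x\in t\Delta\cap\bZ^d}t\,f(x/t).
\]
\end{defi}

Suppose that the domains of linearity of $f$ are lattice polytopes. Apply Ehrhart's theorem and reciprocity to $\Delta$ and to the region under the graph of a suitable integer multiple of $f$. This shows that $W(f)\in\cP$, and that $(-1)^rW(f)(-t)$ is the same sum taken over the interior of $t\Delta$. Hence
\begin{equation}\label{recip}
\text{the $\cP^-$-component of $W(f)$ is }\ \tfrac12\sum_{x\in t\partial\Delta\cap\bZ^d}t\,f(x/t).
\end{equation}
For a general roof, these statements hold when $t$ is a multiple of a common denominator of the vertices of its domains of linearity, and $W(f)$ denotes the resulting polynomial. We extend $W$ by linearity. The \emph{envelope} of a function on a subset of $\bR^d$ is its least concave majorant on the convex hull of that subset.

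\begin{defi}[Full sets]
Fix $\delta>0$. A set $D\subseteq\bZ$ is \emph{full} in an interval $J$ of $S$ integers if $|D\cap J|\ge\delta S/2$ and $D\cap J$ is not contained in a residue class modulo any prime. A \emph{block} is an interval $[jS,(j+1)S)\cap\bZ$ with $j\in\bZ$.
\end{defi}

\begin{lem}\label{sum}
Let $K:=\lceil20/\delta\rceil$ and $S\ge8/\delta$. Let $y_0,\dots,y_K\in\bR$, $Z\in\bZ$ and $R\ge|Z-\sum y_i|+KS$. Suppose that each $D_i\subseteq\bZ$, $0\le i\le K$, is full in every block that meets $[y_i-R,y_i+R]$. Then there are $z_i\in D_i$ with $|z_i-y_i|\le R$ and $\sum z_i=Z$.
\end{lem}

\begin{proof}
Lev \cite{Lev} proved the following. Suppose that $A_1,\dots,A_K\subseteq[0,l]$ are sets of at least $a\ge3$ integers, none contained in a progression of difference greater than $1$, and that $K\ge2\lceil(l-1)/(a-2)\rceil$. Then $A_1+\dots+A_K$ contains $K(a-1)$ consecutive integers.

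For $1\le i\le K$, intersect $D_i$ with the block containing $\lfloor y_i\rfloor$. By Lev's theorem, the sum of these sets contains $2S$ consecutive integers, all within $KS$ of $y_1+\dots+y_K$. Subtracting them from $Z$ gives an interval inside $[y_0-R,y_0+R]$. This interval contains a block, so it meets $D_0$.
\end{proof}

\section{Proof of Theorem \ref{uniform}}

The argument rests on two lemmas, which are proved in Sections \ref{slines} and \ref{scone}. The first provides coordinates in which $E$ is well spread along most vertical lines. For $\Omega\subseteq\bZ^d\times\bZ$, write $\Omega_x:=\{y:(x,y)\in\Omega\}$.

\begin{lem}\label{lines}
Let $\eps>0$. There is $C=C(r,\eps)$ such that for every $\delta\in(0,1]$ there is a positive integer $n_0\le e^{C/\delta}$ with the following property. Given $E$ with $d^*(E)\ge\delta$ and integers $S_1,S_2\ge8/\delta$, there are a divisor $q$ of $n_0$, a matrix $\gamma\in\SL_r(\bZ)$, and random sets $\Omega\subseteq\bZ^d\times\bZ$ and $\cR\subseteq\bZ^d$ such that:
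\begin{enumerate}[\rm(i)]
\item for every finite $F\subseteq\Omega$, a translate of $q\gamma(F)$ lies in $E$;
\item $\bP(x\notin\cR)\le\eps$ for every $x\in\bZ^d$;
\item for every $x\in\bZ^d$ and every interval $J$ of $S\in\{S_1,S_2\}$ integers,
\[
\bP(x\in\cR\text{ and }\Omega_x\text{ is not full in }J)\le C\delta^{-5}/S .
\]
\end{enumerate}
\end{lem}

The second lemma says that finitely many roofs on a single base account for the Ehrhart polynomials of all large dilates.

\begin{lem}\label{cone}
Let $r\ge3$. There are a lattice polytope $\Delta\subseteq\bR^{d-1}\times[0,\infty)$ with a facet in $\bR^{d-1}\times\{0\}$, roofs $f_1,\dots,f_l$ on $\Delta$, and $k_0>0$ such that:
\begin{enumerate}[\rm(i)]
\item the domains of linearity of $f_1+\dots+f_l$ are lattice polytopes;
\item for every lattice polytope $Q\subseteq\bR^r$, every $\Xi\in\cP$ and every real $k\ge k_0(1+\|\Xi\|)$, the polynomial $P_Q(kt)-1+\Xi(t)$ is a nonnegative combination of the $W(f_i)$.
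\end{enumerate}
In particular, the $W(f_i)$ span $\cP$.
\end{lem}

We fix these data, and then fix a sufficiently small $\eps=\eps(r)$. We will choose $S_1$, $S_2$ and an integer $k_1\le(2/\delta)^{O(1)}$, all depending only on $r$ and $\delta$, and prove the following.
\begin{quote}
$(*)$\quad For every lattice polytope $Q$ and every integer $k\ge k_1$, with positive probability $\Omega$ contains the vertices of a lattice polytope $Q'$ with $P_{Q'}(t)=P_Q(kt)$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{uniform} using $(*)$]
Put $n:=n_0k_1$, and apply $(*)$ with $k=n/q$. A translate of $q\gamma(Q')$ has its vertices in $E$, and its Ehrhart polynomial is $P_Q(nt)=P_{nQ}(t)$.

For the lower bound, let $p\le1/\delta$ be prime and let $E=p\bZ\times\bZ^d$. For every polytope with vertices in $E$, the volume multiplied by $r!$ is divisible by $p$. For the $n$-fold dilate of the standard simplex this number is $n^r$, so $p\mid n$. The final claim follows from the prime number theorem.
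\end{proof}

\subsection{Stars}
Let $r\ge3$. We describe local configurations that change an Ehrhart polynomial by an exact amount. A \emph{pattern} is one of the following $r$ subsets of $\bZ^d$, in which empty sums are omitted:
\begin{align*}
U_a&:=\{e_1,\dots,e_d,\ -(e_1+\dots+e_a),\ -(e_{a+1}+\dots+e_d)\},&&0\le a\le d/2,\\
U_a'&:=\{e_1,\dots,e_d,\ -(e_1+\dots+e_a),\ -(e_{a+1}+\dots+e_{d-1})\},&&0\le a\le(d-1)/2 .
\end{align*}
Each negative vector, together with the $e_i$ that occur in it, forms a \emph{group} with sum zero. Removing one vector from each group of a pattern $U$ leaves a basis of $\bZ^d$, which we call a \emph{frame}. The cones spanned by the frames tile $\bR^d$ for $U_a$, and they tile $\bR^{d-1}\times[0,\infty)$ for $U'_a$.

Let $\chi_U$ be $1$ at the origin, $0$ on $U$, affine on each simplex spanned by the origin and a frame, and $0$ elsewhere. Note that $t\chi_U(x/t)\in\bZ$ for $x\in\bZ^d$ and $t\in\bN$.

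\begin{lem}\label{stars}
The polynomials $W(\chi_U)$ form a basis of $\cI$.
\end{lem}

\begin{proof}
Write $[j]:=1+z+\dots+z^{j-1}$. Count lattice points according to the sum of their coordinates in a frame whose cone contains them. A group of $j$ vectors contributes a factor $(1-z^j)/(1-z)^j$, and the vector $e_d$ in $U_a'$ contributes $1/(1-z)$. Hence
\[
\sum_{t\ge1}W(\chi_U)(t)z^t=\frac{z\,h_U(z)}{(1-z)^{d+2}},\qquad h_{U_a}=[a+1][d-a+1],\quad h_{U'_a}=[a+1][d-a].
\]
Under this correspondence, $\cI$ becomes the group of integer polynomials $h$ of degree at most $d$.

For $a\ge1$ we have $h_{U_a}-h_{U_{a-1}}=z^a+\dots+z^{d-a}$. So the $h_{U_a}$ generate all $h$ whose coefficients are symmetric under $i\mapsto d-i$. Likewise, the $h_{U'_a}$ generate those symmetric under $i\mapsto d-1-i$. One of these two groups contains $z^{\lfloor d/2\rfloor}$, and applying the two reflections alternately produces every $z^i$ with $0\le i\le d$.
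\end{proof}

\subsection{Proof of $(*)$ for $r\ge3$}
Let $C_1$ be a large constant; the implied constants below do not depend on it. Put
\[
N:=\lceil C_1/\delta\rceil,\qquad S=S_1=S_2:=N^{3d+11},\qquad\Theta:=SN^{d+1},\qquad k_1:=\Theta N^{d+5}.
\]
Replace $\Delta$ by $N\Delta$ and $f_i$ by $Nf_i(\cdot/N)$. This replaces $W(f_i)(t)$ by $W(f_i)(Nt)$. Let $\cT$ be the subdivision of $\Delta$ into the domains of linearity of $\sum f_i$.

Put $\Pi(t):=P_Q(kt)-1$. Apply Lemma \ref{cone} with $k/N$ in place of $k$, taking for $\Xi$ the sum of the original $W(f_i)$ multiplied by $-\Theta N^{d+3}$. This gives
\[
\Pi=\sum_i\lambda_i^0\,W(f_i)\qquad\text{with}\quad\lambda_i^0\ge\Theta N^{d+3}.
\]
Put $G_0:=\sum\lambda_i^0f_i$.

\medskip\noindent\emph{Step 1: choosing the lines.}
A \emph{star} with centre $p\in\bZ^d$ and pattern $U$ is the set $\{p\}\cup(p+U)$. For each pattern, choose $2K+2$ stars, each contained in a single cell of $\cT$. For the patterns $U_a'$, take the centres on the facet in $\bR^{d-1}\times\{0\}$. We require each centre to be at distance at least $L_0$ from the other stars and from the vertices of $\cT$, where $L_0=L_0(r)$ is fixed in Step 3. There is room for this because $d-1\ge1$ and $C_1$ is large.

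Consider the following events:
\begin{enumerate}[(a)]
\item all vertices of $\cT$ lie in $\cR$;
\item for each pattern, at least $K+1$ of the chosen stars lie in $\cR$;
\item for every $x\in\cR\cap\Delta$, the set $\Omega_x$ is full in $[-S,0)$ and in every block within distance $\Theta N^{d+4}$ of $G_0(x)$.
\end{enumerate}
By Lemma \ref{lines} and Markov's inequality, (a) and (b) fail with probability $O(\eps)$. Event (c) concerns $O(N^{3d+5})$ intervals, so it fails with probability $O(N^{3d+10}/S)=O(1/N)$. Fix an outcome for which all three hold. Keep $K+1$ stars in $\cR$ of each pattern, and let $V$ consist of these stars and the vertices of $\cT$.

\medskip\noindent\emph{Step 2: ideal heights.}
Define $h$ on $V$ by
\[
h(x):=C_2N^2-|x|^2\quad\text{at centres and at vertices of }\cT,\qquad h(p+u):=h(p)-2p\cdot u-1\quad(u\in U),
\]
where $C_2=O(1)$ is chosen so that $h\ge1$. On each cell of $\cT$, let $\varphi$ be the envelope of the restriction of $h$ to the points of $V$ in that cell. These pieces agree on common faces. We have $\varphi=O(N^2)$, and by Cramer's rule $\varphi$ has Lipschitz constant $O(N^{d+1})$.

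The gradient of $\sum f_i$ jumps by $\gg1$ across each wall of $\cT$. Hence $\Theta\varphi+\sum\lambda_if_i$ is concave whenever all $\lambda_i\ge\Theta N^{d+2}$. In particular, $\varphi$ is a difference of roofs, and $W(\varphi)\in\cP$ has norm $O(N^{d+2})$. Since the $W(f_i)$ span $\cP$, there are $\lambda_i=\lambda_i^0+O(\Theta N^{d+2})$ such that
\[
G:=\Theta\varphi+\sum\lambda_if_i\qquad\text{satisfies}\qquad W(G)=\Pi .
\]
The function $G$ is concave, so it is the envelope of $H:=\Theta h+\sum\lambda_if_i$ on $V$. Moreover, $H\ge\Theta$ and $H-G_0=O(\Theta N^{d+3})$. By (c), for each $x\in V$ the set $\Omega_x$ is full in every block within distance $\Theta$ of $H(x)$.

\medskip\noindent\emph{Step 3: stability of the stars.}
We claim that there is $c=c(r)\in(0,1)$ with the following property. Suppose that $y\colon V\to\bR$ satisfies
\begin{equation}\label{range}
|y-H|\le c\,\Theta .
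\end{equation}
Then, for each star with centre $p$ and each of its frames $u_1,\dots,u_d$, the affine function that agrees with $y$ at $p,p+u_1,\dots,p+u_d$ is strictly larger than $y$ at all other points of $V$.

First let $y=H$. Subtract from $H$ the affine function $\Theta(h(p)-2p\cdot(x-p))$. Also subtract the affine function that equals $\sum\lambda_if_i$ on the cell containing the star; by concavity, it majorizes $\sum\lambda_if_i$ everywhere. The result is $0$ at $p$, is $-\Theta$ on $p+U$, and is at most $\Theta(d-|x-p|^2)$ at every other $x\in V$.

The interpolating function is now at least $\Theta$ at the points of $p+U$ omitted from the frame, because each group has sum zero. It is $O(\Theta|x-p|)$ everywhere. So, if $L_0$ is large, the required inequality holds at each $x$ with a margin $\gg\Theta|x-p|$. A perturbation as in \eqref{range} changes this margin by $O(c\Theta|x-p|)$, and the claim follows.

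Thus the simplices spanned by $p$ and the translated frames are domains of linearity of the envelope of $y$, and they cover a neighbourhood of $p$ in $\Delta$. Outside them, the envelope does not involve the value $y(p)$. Consequently, as long as \eqref{range} persists, adding $j$ to $y(p)$ adds exactly $j\chi_U(\cdot-p)$ to the envelope.

\medskip\noindent\emph{Step 4: removing the error.}
For $x\in V$, choose $y(x)\in\Omega_x$ within $S$ of $H(x)$. Over each vertex $x$ of $\Delta$, also choose a point of $\Omega_x\cap[-S,0)$. Let $Q'$ be the convex hull of all the resulting points of $\Omega$. It is the region between the envelope $G^+$ of $y$ and a convex function $G^-$ with values in $[-S,0)$. Therefore
\begin{equation}\label{count}
P_{Q'}(t)=\sum_{x\in t\Delta\cap\bZ^d}\Big(\lfloor tG^+(x/t)\rfloor-\lceil tG^-(x/t)\rceil+1\Big).
\end{equation}
Since $|G^+-G|\le S$ and $W(G)=\Pi$, the polynomial $P_Q(kt)-P_{Q'}(t)\in\cI$ has norm $O(SN^d)$. By Lemma \ref{stars}, it equals $\sum_Um_UW(\chi_U)$ with integers $m_U=O(SN^d)$.

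For each pattern $U$, apply Lemma \ref{sum} to the $K+1$ centres $p$ of that pattern, with the sets $\Omega_p$ and the numbers $H(p)$. It gives new heights in $\Omega_p$, within $O(SN^d)\le c\Theta$ of $H(p)$, whose sum exceeds the old sum by $m_U$. By Step 3 and \eqref{count}, these replacements add exactly $\sum_Um_UW(\chi_U)$ to $P_{Q'}$. This proves $(*)$.\qed

\subsection{Proof of $(*)$ for $r=2$}
Here a facet of the base is a single point, so the boundary term needs a different treatment. Write $P_Q(kt)=At^2+bt/2+1$, where $A$ is the area of $kQ$ and $b$ is its number of boundary lattice points. Pick's formula gives $b\ge3k$ and $A\ge kb/6$. For a large constant $C_1$, put
\[
S_1:=\lceil C_1\delta^{-5}\rceil,\quad M:=10S_1,\quad N:=16M,\quad S=S_2:=N^8,\quad\Theta:=SN^2,\quad k_1:=\Theta N^3 .
\]
Let $y_0:=\lfloor(b-N+M)/2\rfloor\ge0$ and $\lambda^0:=4(A-y_0N)/N^2\ge\Theta N$. Put $G_0(x):=y_0+\lambda^0\min(x,N-x)$. By Lemma \ref{lines}, the following hold simultaneously with probability $1-O(\eps+1/C_1)$:
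\begin{enumerate}[(a)]
\item $\cR$ contains $0$, $N/2$, $N$, and all but at most $M/2$ of the integers in $[0,N]$;
\item $\Omega_0$ and $\Omega_N$ both meet $[y_0,y_0+S_1)$, while $\Omega_0$ meets $[-S_1,0)$ and $\Omega_N$ meets $[-2S_1,-S_1)$;
\item for every $x\in\cR\cap[0,N]$, the set $\Omega_x$ is full in every block within distance $\Theta N^3$ of $G_0(x)$.
\end{enumerate}
Fix such an outcome. At least $3M$ of the quadruples $\{4i,\dots,4i+3\}$ with $0<i<4M$ and $i\ne2M$ lie in $\cR$. Call $2M$ of them \emph{switches}, and reserve $K+1$ others. Let $V$ be $\cR\cap[0,N]$ with the point $4i+1$ of each switch removed. Put
\[
G(x):=y_0+\Theta x(N-x)+\lambda\min(x,N-x),
\]
where $\lambda$ is chosen so that the area under the polygonal line through the points $(x,G(x))$, $x\in V$, is $A$. Then $\lambda^0-\Theta N\le\lambda\le\lambda^0$, so $\lambda\ge0$ and $|G-G_0|\le\Theta N^2$. Any heights on $V$ within $\Theta/4$ of $G$ define a strictly concave polygonal line.

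Choose the four points given by (b). Over each other $x\in V$, choose a point of $\Omega$ at height $y(x)$ within $S$ of $G(x)$. Let $Q'$ be the convex hull of these points. Its bottom edge has lattice length less than $2S_1$. So the bottom edge and the two vertical edges have total lattice length $b-N+M+\theta$, where $0\le\theta\le7S_1$.

The upper boundary has lattice length $N-g-j$. Here $g\in[0,M/2]$ is the loss on the edges passing over points outside $\cR$, and $j$ is the number of switches for which $y(4i+2)-y(4i)$ is odd. A full set contains both parities, so by choosing the heights $y(4i+2)$ again we can give $j$ any value in $[0,2M]$ without changing $g$. Take $j=M+\theta-g$. Then $Q'$ has exactly $b$ boundary lattice points.

The area of $Q'$ now differs from $A$ by $O(SN)$, and by Pick's formula the difference is an integer. In a reserved quadruple, adding $1$ to $y(4i+1)$ adds $1$ to the area and changes no lattice length. By Lemma \ref{sum}, we can make the area equal to $A$ while keeping these heights within $O(SN)\le\Theta/4$ of $G$.\qed

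\section{Proof of Lemma \ref{lines}}\label{slines}

Let $(X,\mu,T)$ and $B$ be as in Section \ref{setup}, and put $\eta:=\eps/480$. Write $\beta:=\mu(B)$, and let $\sigma$ be the spectral measure of $f:=1_B-\beta$, so that
\[
\int f\cdot f\circ T^v\,d\mu=\int e(\xi(v))\,d\sigma(\xi).
\]
Here $\xi$ ranges over the homomorphisms $\bZ^r\to\bR/\bZ$. The total mass of $\sigma$ is at most $\beta$.

\subsection{Measure increment}
For each $i\ge0$ with $\delta(1+\eta)^i\le1$, put
\[
R_i:=\big\lceil\eta^{-1}\delta^{-1}(1+\eta)^{-i}\big\rceil,\qquad L_i:=\operatorname{lcm}(1,\dots,R_i).
\]
Let $n_0:=\prod_iL_i$. Since $L_i\le3^{R_i}$, summing a geometric series gives $n_0\le e^{C/\delta}$.

At stage $i$ we have an ergodic system with $\beta\ge\delta(1+\eta)^i$. Suppose that $\sigma\{\xi:L_i\xi=0\}>\eta\beta^2$. Then the projection of $1_B$ onto the $L_i\bZ^r$-invariant functions has mean $\beta$ and squared norm greater than $(1+\eta)\beta^2$. So one of the finitely many ergodic components for $L_i\bZ^r$ gives $B$ measure greater than $(1+\eta)\beta$. We pass to this component and to the action $v\mapsto T^{L_iv}$, and we move to stage $i+1$.

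The process must stop. We arrive at an ergodic measure for $v\mapsto T^{qv}$, where $q\mid n_0$. Keeping the letters $T,\mu,\beta,f,\sigma$ for the new system, we have $\beta\ge\delta$ and
\begin{equation}\label{small}
\sigma\{\xi:L\xi=0\}\le\eta\beta^2,\qquad\text{where }L=\operatorname{lcm}(1,\dots,R)\text{ and }R\ge1/(\eta\beta).
\end{equation}

\subsection{Choosing the direction}
Let $\mathcal A$ consist of $0$ and the fractions $a/p$, where $p\le2/\delta$ is prime and $0<a<p$. Put $u(0):=1$ and $u(a/p):=1/(p-1)$. For $w\in\bZ^r$ and $\alpha\in\mathcal A$, let $\phi_\alpha$ be the projection of $f$ onto the $e(\alpha)$-eigenspace of $T^w$. Put
\[
A_{S,\alpha}:=\frac1S\sum_{j=0}^{S-1}e(-j\alpha)f\circ T^{jw},\qquad
\Psi(w):=\sum_\alpha u(\alpha)\|\phi_\alpha\|_2^2,\qquad
\Psi_S(w):=\sum_\alpha\|A_{S,\alpha}-\phi_\alpha\|_2^2 .
\]
By the spectral theorem, $\|\phi_\alpha\|_2^2=\sigma\{\xi:\xi(w)=\alpha\}$ and
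\[
\|A_{S,\alpha}-\phi_\alpha\|_2^2\le\int_{\xi(w)\ne\alpha}\min\big(1,(2S\|\xi(w)-\alpha\|)^{-2}\big)\,d\sigma(\xi).
\]
We average over $w\in[-N,N]^r$ and let $N\to\infty$. For each $\xi$, the values $\xi(w)$ equidistribute in the closure of $\xi(\bZ^r)$.

If $\xi$ has infinite order, it contributes nothing to the mean of $\Psi$. If it has order $o$, it contributes at most $(1+\nu(o))/o\le1$, where $\nu(o)$ is the number of prime divisors of $o$. If moreover $o\nmid L$, then $o$ is divisible by a prime power greater than $R$, and so $(1+\nu(o))/o\le2/R$. By \eqref{small}, the mean of $\Psi$ is at most $3\eta\beta^2$.

Now let $\alpha$ have denominator $p\ge1$, and let $\xi$ have order $o$. The nonzero values of $\xi(w)-\alpha$ nearest to $0$ on either side are at distance at least $1/(op)$ from it. Each contributes at most $p/(2S)$ to the mean of the integrand above. Comparison with an integral bounds the contribution of the other values by $2/S$, and the same bound holds when $\xi$ has infinite order. Summing over $\alpha$, the mean of $\Psi_S$ is $O(\delta^{-3}/S)$.

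The primitive vectors have density $1/\zeta(r)>3/10$. By Markov's inequality, there is therefore a primitive $w$ with
\[
\Psi(w)\le30\eta\beta^2,\qquad\Psi_S(w)=O(\delta^{-3}/S)\quad\text{for }S\in\{S_1,S_2\}.
\]

\subsection{Full intervals}
Call $\omega\in X$ \emph{regular} if $\sum_\alpha u(\alpha)|\phi_\alpha(\omega)|^2<\beta^2/16$. This condition is $T^w$-invariant, and it fails on a set of measure at most $480\eta=\eps$. Also, outside a set of measure $O(\delta^{-5}/S)$, we have $|A_{S,\alpha}-\phi_\alpha|<\beta/8$ for all $\alpha\in\mathcal A$.

Let $\omega$ be regular and outside this last set, and put $D:=\{0\le j<S:T^{jw}\omega\in B\}$. Then $|D|/S=\beta+A_{S,0}(\omega)>5\beta/8$. Suppose that $D$ lies in one residue class modulo a prime $p$. Then $|D|\le S/p+1$, so $p\le2/\delta$. By regularity, $|\phi_{a/p}(\omega)|<\beta/4$ for some $0<a<p$. This gives
\[
\frac{|D|}S=\Big|\frac1S\sum_{j\in D}e(-ja/p)\Big|\le|A_{S,a/p}(\omega)|+\frac{\beta p}{2S}\le\frac{3\beta}8+\frac\beta8,
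\]
a contradiction. Hence $D$ is full in $[0,S)$.

Finally, choose $\gamma\in\SL_r(\bZ)$ with $\gamma e_r=w$. For $\omega$ distributed according to $\mu$, put
\[
\Omega:=\{v:T^{\gamma v}\omega\in B\},\qquad\cR:=\{x:T^{\gamma(x,0)}\omega\text{ is regular}\}.
\]
Property (i) follows from Section \ref{setup}. Properties (ii) and (iii) follow from the estimates above and the invariance of $\mu$.\qed

\section{Proof of Lemma \ref{cone}}\label{scone}

Put $\Delta_1:=[0,2]$ and, for $d\ge2$,
\[
\Delta_d:=\{(s,x)\in\bR\times[0,1]^{d-1}:0\le s\le2+x_1\}.
\]
Let $\Delta_{d,M}$ be obtained from $\Delta_d$ by multiplying the $x$-coordinates by $M\in\bN$. The facet of $\Delta_{d,M}$ on which the last coordinate vanishes is $\Delta_{d-1,M}$.

\begin{lem}\label{even}
Let $d\ge1$. For every large $M$ there are finitely many roofs $f$ on $\Delta_{d,M}$, vanishing on its boundary, such that $t^{d+1}$ is an interior point of the cone generated by the $W(f)$ in $\operatorname{span}\{t^{d+1-2j}:0\le2j\le d\}$.
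\end{lem}

\begin{proof}
By \eqref{recip}, the $W(f)$ lie in this span. For $d=1$ the span is a line and there is nothing more to prove, so let $d\ge2$.

Let $f$ be a roof on $\Delta_d$ that vanishes on the boundary, and put $g(s):=\int f(s,x)\,dx$. This is a continuous, piecewise polynomial function of degree at most $d$, and $g(0)=g(3)=0$. Put $w_j(f):=\int_0^3g^{(2j)}$, where the derivative is taken piecewise. Let $f^M(s,x):=f(s,x/M)$.

Fix a sufficiently divisible $t$. As $M\to\infty$, convergence of Riemann sums and the Euler--Maclaurin formula give
\begin{equation}\label{EM}
M^{1-d}\,W(f^M)(t)\longrightarrow t^d\sum_{i\in\bZ}g(i/t)=t^{d+1}\int g+\sum_{1\le j\le d/2}\frac{B_{2j}}{(2j)!}\,w_j(f)\,t^{d+1-2j}.
\end{equation}
The Bernoulli numbers $B_{2j}$ are nonzero. The degrees are bounded, so the convergence in \eqref{EM} holds coefficient by coefficient.

It suffices to show that $t^{d+1}$ is interior to the cone generated by the limits in \eqref{EM}. Indeed, it is then interior to the cone generated by finitely many of them, and this is stable under small perturbations. If it is not interior, then some nonzero linear functional is nonnegative on the cone and nonpositive at $t^{d+1}$. Since $\int g>0$ for $f\ne0$, we obtain a nonzero vector $(\lambda_i)$ such that
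\begin{equation}\label{sep}
\sum_{1\le i\le d/2}\lambda_iw_i(f)\ge0\qquad\text{for all }f .
\end{equation}
Let $j$ be the largest index with $\lambda_j\ne0$.

Let $\psi\le1$ be a roof on $[0,1]^{d-1}$ that vanishes on the boundary, and put $A(u):=\operatorname{vol}\{\psi>u\}$. For $0<\rho<1$, consider $f_\rho:=\min(s/\rho,\ \psi(x),\ 2+x_1-s)$. Then $g(s)=\int_0^{s/\rho}A$ on $[0,1]$, while on $[1,3]$ the function $g$ does not depend on $\rho$. So, as $\rho\to0$,
\[
w_i(f_\rho)=\rho^{1-2i}\int_0^1A^{(2i-1)}+O_\psi(1).
\]
Hence \eqref{sep} implies $\lambda_j\int_0^1A^{(2j-1)}\ge0$.

For a small rational $\kappa>0$, put $b(x):=\kappa^{-1}\min_i\min(x_i,1-x_i)$. If $\psi=\min(1,b,2x_1,\dots,2x_{2j-1})$, then on $[0,1)$
\[
A(u)=(1-u/2-\kappa u)^{2j-1}(1-2\kappa u)^{d-2j}.
\]
For small $\kappa$, the derivative of order $2j-1$ is negative. So $\lambda_j<0$.

If $j\ge2$, take instead $\psi=\min(1,b,x_1+x_2,2x_3,\dots,2x_{2j-1})$. Then
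\[
A(u)=\big((1-2\kappa u)^2-(1-2\kappa)^2u^2/2\big)(1-u/2-\kappa u)^{2j-3}(1-2\kappa u)^{d-2j}.
\]
For small $\kappa$, the derivative of order $2j-1$ is positive. This contradicts $\lambda_j<0$.

If $j=1$, let $f$ be the minimum of $s/2$, $2x_1$, $2-2x_1$, $2(2+x_1-s)$ and the functions $x_i/\kappa$ and $(1-x_i)/\kappa$ for $i\ge2$. On $[0,2]$ and on $[2,3]$, respectively,
\[
g(s)=\int_0^{s/2}(1-u)(1-2\kappa u)^{d-2}du,\qquad g(s)=\int_0^{3-s}(3-s-u)(1-2\kappa u)^{d-2}du .
\]
As $\kappa\to0$, these polynomials tend to $s/2-s^2/8$ and $(3-s)^2/2$. So $w_1(f)\to-\frac12+1>0$, which contradicts \eqref{sep} because $\lambda_1<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cone}]
Take $M$ so large that Lemma \ref{even} applies both to $\Delta:=\Delta_{d,M}$ and to its facet $\Delta':=\Delta_{d-1,M}$. Extend each roof $f'$ obtained on $\Delta'$ to a roof $f$ on $\Delta$, by taking the envelope of $f'$ and the value $0$ at the vertices of $\Delta$. Then $f$ vanishes on all other facets. By \eqref{recip}, the $\cP^-$-component of $W(f)$ is $\frac12W(f')$. Let $f_1,\dots,f_l$ be these extensions together with the roofs obtained on $\Delta$.

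Let $\eps_0>0$ be small. Suppose that $\Pi=\sum b_jt^j\in\cP$ has $b_{r-1}>0$ and
\begin{equation}\label{narrow}
|b_j|\le\eps_0b_r\quad(j<r),\qquad|b_j|\le\eps_0b_{r-1}\quad(j<r-1,\ r-j\text{ odd}).
\end{equation}
By Lemma \ref{even} for $\Delta'$, some nonnegative combination of the $W(f)$, with $f$ among the extensions, has the same $\cP^-$-component as $\Pi$. Its coefficients are $O(b_{r-1})$, because every $W(f')$ with $f'\ne0$ has positive leading coefficient. Subtracting it from $\Pi$ leaves an element of $\cP^+$ within $O(\eps_0b_r)$ of $b_rt^r$. By Lemma \ref{even} for $\Delta$, this remainder is also a nonnegative combination of the $W(f_i)$.

By Lemma \ref{coeff}, the polynomial $P_Q(kt)-1+\Xi(t)$ satisfies these conditions when $k\ge k_0(1+\|\Xi\|)$ and $k_0$ is large. This proves (ii). To obtain (i), dilate $\Delta$ and the graphs of the $f_i$ by a common denominator $a$. This replaces $W(f_i)(t)$ by $W(f_i)(at)$, so (ii) persists with a larger $k_0$.
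\end{proof}

\section{Proof of Theorem \ref{dyn}}

We may assume that $m\ge2$ and that the $v_i$ are distinct. For a bounded function $f$ and $A\in M_r(\bZ)$, put
\[
I_f(A):=\int\prod_{i=1}^mf\circ T^{Av_i}\,d\mu .
\]
Call a polynomial map $A\colon\bZ^L\to M_r(\bZ)$ \emph{admissible} if the Zariski closure of its image contains $\SL_r$. The following lemma, proved in Section \ref{snil}, lets us replace an average over $\Gamma$ by an average over all integer matrices.

\begin{lem}\label{nil}
Let $f$ be a continuous function on an ergodic $\bZ^r$-nilsystem. There is $n\in\bN$ such that, for all $v_1,\dots,v_m$ and every admissible $A$, the averages of $\tau\mapsto I_f(nA(\tau))$ along any F{\o}lner sequence converge. The limit does not depend on $A$ or on the F{\o}lner sequence.
\end{lem}

For subgroups $H_1,\dots,H_s$ of $\bZ^r$, let $\cZ(H_1,\dots,H_s)$ be the characteristic factor of the box seminorm along these subgroups \cite{HK,TZ}. A bounded function is orthogonal to this factor exactly when its seminorm is zero. Write $\cZ_s$ when all $H_j=\bZ^r$. We use the following facts.
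\begin{enumerate}[(Z1)]
\item Adding subgroups to the list enlarges the factor. If $s\ge2$ and all $H_j$ have finite index, then $\cZ(H_1,\dots,H_s)\subseteq\cZ_s$. Both statements follow by comparing the seminorms.
\item The conditional expectations onto these factors commute. Indeed, $L^2(\cZ)$ is the closed span of the dual functions, so the factor $\cZ$ of any factor $Y$ lies in that of $X$. A function on $Y$ orthogonal to the former has seminorm zero, so it is orthogonal to the latter. Hence the projection onto $L^2(\cZ)$ preserves $L^2(Y)$.
\item $\cZ((H_i)_i)\cap\cZ((H'_j)_j)\subseteq\cZ((H_i+H'_j)_{i,j})$; see \cite[Theorem 1.16]{TZ}.
\item Let $p_1,\dots,p_m\colon\bZ\to\bZ^r$ be polynomials of degree less than $r$ whose differences are nonconstant. Let $H_{ij}$ be the set of integer points on the line spanned by the leading coefficient of $p_i-p_j$. There is $D=D(r,m)\ge2$ such that the averages over $t$ of $\int\prod_jf_j\circ T^{p_j(t)}\,d\mu$ tend to $0$, for bounded $f_j$, whenever some $f_i$ is orthogonal to the factor given by the groups $H_{ij}$, $j\ne i$, each repeated $D$ times \cite[Theorem 2.5]{DFKS}.
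\item For an ergodic system, $\cZ_s$ is an inverse limit of nilsystems; see \cite{Gr} or \cite[Theorem 5.12]{CaS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{dyn}]
Put $\beta:=\mu(B)$. The multidimensional Szemer\'edi theorem \cite{FK} and the usual averaging argument give $N_0$ and $c_0>0$, depending only on $\beta$ and $m$, with the following property. For any commuting measure preserving maps $T_1,\dots,T_m$ and any $0\le g\le1$ with $\int g\ge\beta/2$,
\begin{equation}\label{FK}
\frac1{N_0}\sum_{\ell=1}^{N_0}\int\prod_ig\circ T_i^\ell\,d\mu\ge c_0 .
\end{equation}
Let $s:=(D\binom m2)^r$, $f:=1_B$, $f_1:=\mathbb E(f\mid\cZ_s)$ and $h:=f-f_1$. By (Z5), there is a continuous function $0\le f_0\le1$ on a nilsystem factor with
\[
\|f_1-f_0\|_1<\min\big(\beta/2,\ c_0/(2m)\big).
\]
Let $n$ be given by Lemma \ref{nil} for $f_0$. It depends neither on $\Gamma$ nor on the $v_i$. For each $\ell\in\bN$, the map $A\mapsto\ell A$ on $M_r(\bZ)$ is admissible. So \eqref{FK}, applied to the maps $T^{nAv_i}$, shows that the limit in Lemma \ref{nil} is at least $c_0$.

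Let $u\in\Gamma$ be a nontrivial unipotent. By Zariski density, after conjugating $u$ in $\Gamma$ we may assume that it fixes none of the $v_i-v_j$ with $i\ne j$. Let $\omega_{ij}\ne0$ be the leading coefficient of the polynomial $t\mapsto u^t(v_i-v_j)$.

The one-parameter groups through the $\Gamma$-conjugates of $u$ generate a connected algebraic group, which is a product of finitely many of them \cite[Proposition 2.2]{Bo}. This group is normalized by $\Gamma$, so it is $\SL_r$. Hence there is an admissible map $\gamma(\tau)=u_1^{\tau_1}\cdots u_L^{\tau_L}$ with values in $\Gamma$. The map $A(\tau,t):=\gamma(\tau)u^t$ is also admissible.

Let $P_\tau$ be the conditional expectation onto the factor given by the groups $\bZ^r\cap\bQ\gamma(\tau)\omega_{ij}$, $i<j$, each repeated $D$ times. By (Z1), (Z4) and telescoping,
\begin{equation}\label{control}
\limsup_{N\to\infty}\Big|\frac1N\sum_{t=1}^N(I_f-I_{f_1})(nA(\tau,t))\Big|\le m\|P_\tau h\|_2 .
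\end{equation}

For any choice of $\omega^1,\dots,\omega^r$ among the $\omega_{ij}$, the determinant of $\gamma(\tau^1)\omega^1,\dots,\gamma(\tau^r)\omega^r$ is a nonzero polynomial in $(\tau^1,\dots,\tau^r)$. Outside a set of density zero, none of these finitely many determinants vanishes. For such tuples, (Z1)--(Z3) show that $P_{\tau^1}\cdots P_{\tau^r}$ projects onto a subfactor of $\cZ_s$, so it annihilates $h$.

Let $R_K$ be the average of $P_\tau$ over $\tau\in[1,K]^L$. It is a positive operator and $\|h\|_2\le1$, so Jensen's inequality gives
\[
\Big(K^{-L}\sum_{\tau\in[1,K]^L}\|P_\tau h\|_2^2\Big)^r=\langle R_Kh,h\rangle^r\le\langle R_K^rh,h\rangle\longrightarrow0 .
\]
By \eqref{control}, if $N_K$ grows fast enough, the averages of $(I_f-I_{f_1})(nA(\tau,t))$ over $[1,K]^L\times[1,N_K]$ tend to $0$. Also, $|I_{f_1}-I_{f_0}|\le c_0/2$ everywhere. So the averages of $I_f(nA(\tau,t))$ have lower limit at least $c_0/2$, and the theorem holds with $c=c_0/3$.
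\end{proof}

\section{Proof of Lemma \ref{nil}}\label{snil}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda$. A \emph{filtration} of its Lie algebra is a chain of rational subspaces $\fg=\fg_0=\fg_1\supseteq\fg_2\supseteq\cdots$, eventually zero, with $[\fg_a,\fg_b]\subseteq\fg_{a+b}$.

Let $\fp$ be the space of polynomials $p=\sum_kp_k\colon\bR^r\to\fg$, where $p_k$ is homogeneous of degree $k$ and takes values in $\fg_k$. It is a nilpotent Lie algebra under the pointwise bracket, and it is invariant under affine substitutions. A \emph{nilsequence} is a function $\psi(y)=F(\exp(p(y))\Lambda)$ on $\bZ^r$, with $p\in\fp$ and $F$ continuous.

\begin{defi}[Irrationality]
We call $p$ \emph{irrational} if the following holds for every $k\ge1$. Whenever a nonzero rational functional $\zeta$ on $\fg_k$ vanishes on
\[
\fg_k^\flat:=\fg_{k+1}+\sum_{a+b=k,\ a,b\ge1}[\fg_a,\fg_b],
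\]
the polynomial $\zeta\circ p_k$ has an irrational coefficient.
\end{defi}

\begin{lem}\label{factor}
For every nilsequence $\psi$ there is $n\in\bN$ such that each function $y\mapsto\psi(z+ny)$, $z\in\bZ^r$, has a representation as a nilsequence with an irrational polynomial.
\end{lem}

\begin{proof}
A substitution $y\mapsto z+qy$ with $q\in\bN$ replaces $p_k$ by $q^kp_k$ modulo $\fg_{k+1}$, so it preserves irrationality. We may therefore treat residue classes separately and take a common multiple at the end. We use induction on $\sum_{k\ge1}\dim\fg_k$.

Suppose that $\zeta$ violates the definition at level $k$. Replace $\fg_k$ by $\ker\zeta$, and if $k=1$ do the same for $\fg_0$. This gives a smaller filtration $\fg'_\bullet$, consisting of ideals of $\fg$. Choose a rational $X\in\fg_k$ with $\zeta(X)=1$, and put
\[
g:=\exp p,\qquad\rho(y):=\exp\big(\zeta(p_k(y))X\big),\qquad g':=g(0)^{-1}g\rho^{-1}.
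\]
The polynomial $\log g'\in\fp$ has no constant term. By the Baker--Campbell--Hausdorff formula, its part of degree $k$ is $p_k-(\zeta\circ p_k)X$ modulo $\fg_k^\flat$, so this part takes values in $\ker\zeta$. Thus $\log g'$ is adapted to $\fg'_\bullet$.

Since $\zeta\circ p_k$ has rational coefficients, there is $q$ with $\rho(z+qy)\Lambda=\rho(z)\Lambda$ for all $y,z\in\bZ^r$. Hence
\[
\psi(z+qy)=F\big(g(0)\rho(z)\cdot\rho(z)^{-1}g'(z+qy)\rho(z)\,\Lambda\big).
\]
As a function of $y$, this is a nilsequence for the filtration $\fg'_\bullet$, and the induction hypothesis applies.
\end{proof}

Let $\mathbf G:=\exp\fp$, viewed as a group of maps $\bR^r\to G$. Let $\mathbf\Lambda$ be generated by the elements $\exp(\pi\otimes X)$, where $\pi$ is a monomial and $X$ runs over a basis of $\fg_{\deg\pi}$ contained in $\log\Lambda$. These are exponentials of a rational basis of $\fp$, so $\mathbf\Lambda$ is a lattice in $\mathbf G$. Its elements map $\bZ^r$ into $\Lambda$.

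\begin{lem}\label{equi}
Let $p$ be irrational and let $A$ be admissible. Then the points $\exp\big(p(y+A(\tau)\,\cdot\,)\big)\mathbf\Lambda$, with $(y,\tau)\in\bZ^r\times\bZ^L$, equidistribute in $\mathbf G/\mathbf\Lambda$ along every F{\o}lner sequence.
\end{lem}

\begin{proof}
By Leibman's theorem \cite[Theorem B]{Lei2}, a polynomial orbit in $\mathbf G/\mathbf\Lambda$ equidistributes along every F{\o}lner sequence if its image in $\mathbf G/[\mathbf G,\mathbf G]\mathbf\Lambda$ does. Suppose that the lemma fails. By Weyl's theorem, there is a nonzero rational functional $\eta$ on $\fp$, vanishing on $[\fp,\fp]$, such that $\eta(p(y+A(\tau)\,\cdot\,))$ is a constant plus a rational polynomial in $(y,\tau)$.

Let $k$ be maximal such that $\eta(\pi\otimes X)\ne0$ for some $X\in\fg_k$ and some monomial $\pi$ of degree $j\le k$. Then $k\ge1$, since $\fg_0=\fg_1$. The functional $\zeta:=\eta(\pi\otimes\cdot)$ on $\fg_k$ is rational and nonzero, and it vanishes on $\fg_{k+1}$ by maximality. If $a+b=k$, we can write $\pi=\pi_1\pi_2$ with $\deg\pi_1\le a$ and $\deg\pi_2\le b$. Then $\pi\otimes[\fg_a,\fg_b]\subseteq[\fp,\fp]$. So $\zeta$ vanishes on $\fg_k^\flat$.

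Let $\ell\colon\bR\to\bQ$ be any $\bQ$-linear map with $\ell(1)=0$. Apply it to the coefficients of $p$ in a rational basis, and call the result $p^\ell$. Then $\eta(p^\ell(y+A(\tau)\,\cdot\,))$ is constant. By admissibility, $\eta(p^\ell(y+\gamma\,\cdot\,))$ is constant for $(y,\gamma)\in\bR^r\times\SL_r(\bR)$.

Let $D_{a,b}(y,v)$ be the part of $p^\ell(y+v)$ of degree $a$ in $y$ and degree $b$ in $v$. Separating the degrees in $y$, we see that $\sum_b\eta(D_{a,b}(y,\gamma\,\cdot\,))$ is zero for $a>0$ and constant for $a=0$.

The spaces $\Pol_b$ of homogeneous polynomials of degree $b$ are absolutely irreducible and pairwise nonisomorphic representations of $\SL_r$. By the density theorem, the operators induced by $\SL_r(\bR)$ span $\bigoplus_{b\le b_0}\End(\Pol_b)$ for every $b_0$. Consequently, for $(a,b)\ne(0,0)$,
\[
\eta\big((\Phi\otimes1)D_{a,b}(y,\cdot)\big)=0\qquad\text{for all }\Phi\in\End(\Pol_b)\text{ and }y\in\bR^r .
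\]
Take $(a,b)=(k-j,j)$ and $\Phi(\pi'):=\pi'(y)\,\pi$. Since $D_{k-j,j}(y,y)=\binom kjp_k^\ell(y)$, we get $\zeta(p_k^\ell(y))=0$. This holds for every $\ell$, so $\zeta\circ p_k$ has rational coefficients. This contradicts irrationality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nil}]
Fix a point $x_0$ of the nilsystem, and put $\psi(y):=f(T^yx_0)$. A nilmanifold embeds in one whose group is connected and simply connected, in such a way that translations are induced by translations \cite[\S1.11]{Lei1}. So $\psi$ is a nilsequence, with respect to the lower central series. Let $n$ be given by Lemma \ref{factor}, and put $\psi_z(y):=\psi(z+ny)$. Ergodic nilsystems are uniquely ergodic, so
\[
I_f(nA)=\lim_{N\to\infty}\frac1{n^r}\sum_{z\in[0,n)^r}\frac1{N^r}\sum_{y\in[0,N)^r}\prod_i\psi_z(y+Av_i).
\]
Given a F{\o}lner sequence $(\Phi_K)$ in $\bZ^L$, choose $N_K\to\infty$ so that this limit is attained to within $1/K$ at $N=N_K$, for all $A=A(\tau)$ with $\tau\in\Phi_K$.

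For each $z$, represent $\psi_z$ by a continuous function $F$ and an irrational polynomial. The function $\phi\mathbf\Lambda\mapsto\prod_iF(\phi(v_i)\Lambda)$ is well defined and continuous on $\mathbf G/\mathbf\Lambda$. By Lemma \ref{equi}, the averages of $\prod_i\psi_z(y+A(\tau)v_i)$ over $[0,N_K)^r\times\Phi_K$ converge to its integral. This integral depends neither on $A$ nor on $(\Phi_K)$.
\end{proof}

\end{document}
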